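\documentclass[10pt,reqno]{amsart}
\usepackage[a4paper,margin=32mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\Rr}{\mathbb R}
\newcommand{\Tt}{\mathbb T}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Ee}{\mathbb E}
\newcommand{\Gg}{\mathcal G}
\newcommand{\Ss}{\mathcal S}
\newcommand{\Ww}{\mathcal W}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Hh}{\overline H}
\newcommand{\Ff}{\overline F}
\newcommand{\Jj}{\overline J}
\newcommand{\ep}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hyp}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Homogenization of MFGs with congestion]{Homogenization of mean-field games with congestion in space-time random media}
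\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mean-field games (MFGs) with congestion describe crowds in which motion becomes costly as the density grows. Their equations are singular where the density vanishes, and they are not the optimality conditions of a control problem.

Here, we prove that these games homogenize almost surely in media that are stationary and ergodic in space and time. The horizon is arbitrary, the data need not be well prepared, and no regularity of the limit is assumed. Our main tool is a convex variational formulation of the cell problem and of the effective system. It yields the correctors, the uniqueness of effective solutions, and the convergence. Finally, for first-order cell problems in static media, we show that the effective coefficients derive from a single potential, and we determine when the effective system is again an MFG.
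\end{abstract}

\maketitle

\section{Introduction}

Mean-field games (MFGs), which originate in \cite{LL,HMC}, describe Nash equilibria among a continuum of agents. In the congestion model of \cite{Lions}, the price of moving increases with the local density. This model is meant for crowds and traffic, whose surroundings usually vary on scales much smaller than those of the trip and may also change in time. It is therefore natural to ask which equations govern the equilibrium at large scales.

Here, we answer this question for the system
\begin{equation}\label{main}
\begin{cases}
-u_t-\nu_\ep\Delta u+\dfrac{H(\omega_\ep,Du)}{m^\alpha}=g(\omega_\ep,m)\\[1mm]
m_t-\nu_\ep\Delta m-\div\big(m^{1-\alpha}D_pH(\omega_\ep,Du)\big)=0\\
m(0)=m_0,\quad u(T)=u_T
\end{cases}
\end{equation}
in $Q=(0,T)\times\Tt^d$. The function $\omega_\ep(t,x)$ is the state at $(t/\ep,x/\ep)$ of a stationary ergodic medium, and $\nu_\ep/\ep\to\nu\in[0,\infty)$. The model case is $H=c(\omega)|p|^\gamma/\gamma$ and $g=m^\theta-V(\omega)$. The congestion exponent satisfies Lions' uniqueness condition, $0\le\alpha\le4/\gamma'$, where $\frac1\gamma+\frac1{\gamma'}=1$.

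A formal expansion in the fast variables $(s,y)=(t,x)/\ep$ leads, for each $P\in\Rr^d$ and $M>0$, to the cell problem
\begin{equation}\label{cell}
\begin{cases}
-v_s-\nu\Delta v+\dfrac{H(\omega,P+\nabla v)}{\mu^\alpha}=g(\omega,\mu)+\Hh(P,M)\\[1mm]
\mu_s-\nu\Delta\mu-\div\big(\mu^{1-\alpha}D_pH(\omega,P+\nabla v)\big)=0,\qquad \Ee\mu=M.
\end{cases}
\end{equation}
With $\Ff(P,M)=\Ee[\mu^{1-\alpha}D_pH(\cdot,P+\nabla v)]$, the expected limit of \eqref{main} is
\begin{equation}\label{eff}
\begin{cases}
-u_t+\Hh(Du,m)=0\\
m_t-\div\Ff(Du,m)=0\\
m(0)=m_0,\quad u(T)=u_T.
\end{cases}
\end{equation}

The closest earlier results concern periodic, time-independent media and $\alpha=0$. Cesaroni, Dirr, and Marchi \cite{CDM} derived \eqref{eff} for a quadratic Hamiltonian, proved convergence for special data, and observed that the limit may fail to be an MFG; see also \cite{CCCM}. For local couplings, Lions and Souganidis \cite{LS} proved convergence provided that \eqref{eff} has a smooth solution and that the data are well prepared. They indicate that most of their results extend to non-separated Hamiltonians. They leave for future work the case of general data, the well-posedness of \eqref{eff}, and random media. A stationary periodic MFG with logarithmic coupling was homogenized in \cite{FGY}, and a single Hamilton--Jacobi equation in a space-time random medium in \cite{KV}. For fixed $\ep$, weak solutions were constructed in \cite{Car,CGPT} without congestion, in \cite{AP} with congestion, and in \cite{GU} for first-order problems by monotonicity methods.

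We are not aware of any homogenization theorem for MFGs with congestion. There are three obstacles. First, for $\alpha>0$, \eqref{main} is not the optimality system of a control problem \cite{AP}, so there is no energy whose limit one could take. Second, the density can vanish, as we see in Section~\ref{sec:ex}, and this rules out smooth expansions. Third, in a random medium that depends on time, the natural bounds do not make the products that enter the usual monotonicity argument integrable.

It was discovered in \cite{EFGNV} that first-order stationary MFGs with congestion hide a convex problem. For $1<\alpha\le\gamma$, they are the Euler--Lagrange equations of
\begin{equation}\label{J}
\int\Big(\frac{|P+Du|^\gamma}{\gamma(\alpha-1)m^{\alpha-1}}-Vm+G(m)\Big)dx,
\end{equation}
whose integrand is jointly convex in $(Du,m)$ and extends to $m=0$. The system studied there is the simplest instance of \eqref{cell}. The functional \eqref{J} itself does not accommodate viscosity or time dependence. However, we show that \eqref{cell} and \eqref{eff} are still convex minimization problems if the gradient, the density, and the flux are relaxed together.

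The required bounds are collected in Section~\ref{sec:bounds}. In Section~\ref{sec:cell}, we introduce the convex problem for \eqref{cell} and construct $\Hh$ and $\Ff$ (Theorem~\ref{thm:cell}). The third obstacle is removed there by a div-curl lemma that needs only a one-sided bound on the product. In Section~\ref{sec:eff}, we prove uniqueness for \eqref{eff} (Theorem~\ref{thm:uniq}) and our main result, Theorem~\ref{thm:main}: \emph{almost surely, the weak solutions of \eqref{main} converge to the weak solution of \eqref{eff}}. In Section~\ref{sec:static}, we return to \eqref{J}. When the medium is static and $\nu=0$, its optimal value is a potential for the effective coefficients (Theorem~\ref{thm:pot}). We use this fact to answer, for congestion models with an oscillating potential, the question raised in \cite{CDM,LS} of when \eqref{eff} is an MFG (Corollary~\ref{cor:rigid}).

Several tools are borrowed. The description of a monotone relation through a convex function that dominates the duality product is due to Fitzpatrick \cite{Fitz} and was applied to homogenization in \cite{Vis}. The use of Young measures with div-curl arguments goes back to \cite{Tar}, and our two-scale limits follow \cite{ZP}. Truncation was used for div-curl lemmas in \cite{CoDoMu}. The proof of Theorem~\ref{thm:cell} is modeled on \cite{DF}.

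\section{An explicit example}\label{sec:ex}

We begin with a case in which \eqref{cell} is algebraic. It is a moving version of the critical congestion example in \cite{EFGNV}. Let $d=1$, $\nu=0$, $\alpha=1$, $H=p^2/2$, and $g=m-V(y-cs)$, with $V$ periodic and $c\in\Rr$. We look for $v$ and $\mu$ that depend only on $y-cs$. The second equation in \eqref{cell} gives $v'=-c(\mu-M)$, and then the first one reads
\[
\frac{(P+cM)^2}{2\mu}-\Big(1+\frac{c^2}2\Big)\mu=\Hh+cP-V .
\]
If $P\neq-cM$, this equation has one positive root, and the condition $\Ee\mu=M$ fixes $\Hh$. Thus, the effective Hamiltonian is not separated and depends on the speed of the medium. As $P\to-cM$, we obtain
\[
\mu=\frac{(V-\Hh-cP)^+}{1+c^2/2}.
\]
If $V$ is not constant and $M$ is small, this density vanishes on an open set. Hence, our notion of solution must allow for empty regions.

\section{Weak solutions and a priori bounds}\label{sec:bounds}

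\subsection{Assumptions}

The following five assumptions are in force in the rest of the paper.

\begin{hyp}\label{A1}
The space $\Omega$ is a compact metric space, $(\xi,\omega)\mapsto\tau_\xi\omega$ is a continuous action of $\Rr^{1+d}$ on $\Omega$, and $\Pp$ is an invariant, ergodic Borel probability measure. We write $\xi=(s,y)$.
\end{hyp}

\begin{hyp}\label{A2}
The functions $H$ and $D_pH$ are continuous on $\Omega\times\Rr^d$, $H$ is strictly convex in $p$, and $\frac1C|p|^\gamma-C\le H\le C|p|^\gamma+C$ for some $\gamma>1$. If $\alpha>0$, then $H$ is positively homogeneous of degree $\gamma$ in $p$.
\end{hyp}

\begin{hyp}\label{A3}
The function $g$ is continuous on $\Omega\times[0,\infty)$ and strictly increasing in $m$, and $\frac1Cm^\theta-C\le g\le Cm^\theta+C$ for some $\theta>0$. We set $r=1+\theta$.
\end{hyp}

\begin{hyp}\label{A4}
We have $u_T\in C(\Tt^d)$, $m_0\in C^1(\Tt^d)$, $m_0>0$, and $\int_{\Tt^d} m_0\,dx=1$.
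\end{hyp}

We call the medium \emph{static} if every $\tau_{(s,0)}$ is the identity. We call it \emph{periodic} if $\Omega$ is $\Tt^{1+d}$ (or $\Tt^d$, in the static case) with the translations and the Lebesgue measure.

\begin{hyp}\label{A5}
We have $0\le\alpha\le4/\gamma'$, $\alpha<\gamma$, $\nu_\ep\geq0$, and $\nu_\ep/\ep\to\nu\in[0,\infty)$. If $\nu>0$ and the medium is not periodic, then also $\alpha\le(\gamma-1)\theta$.
\end{hyp}

\begin{remark}
Because $4/\gamma'\le\gamma$, the condition $\alpha<\gamma$ excludes only $\alpha=\gamma=2$, as in \cite{AP}. Assumption~\ref{A1} covers every stationary ergodic field with a deterministic bound and modulus of continuity. For such a field, $\Omega$ is the set of all functions with that bound and modulus, with locally uniform convergence.
\end{remark}

By the ergodic theorem \cite[Chapter 7]{JKO}, if $f\in L^1(\Omega)$, then for almost every $\omega$
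\begin{equation}\label{erg}
f(\tau_{\xi/\ep}\omega)\rightharpoonup\Ee f\quad\text{weakly in }L^1_{\rm loc}(\Rr^{1+d})\text{ as }\ep\to0 .
\end{equation}
A point is \emph{generic} if \eqref{erg} holds there for all $f\in C(\Omega)$. Almost every point is generic because $C(\Omega)$ is separable. In a periodic medium, every point is generic.

Given a generic point $\omega_*$, we identify $\Tt^d$ with $[0,1)^d$ and let $\omega_\ep:Q\to\Omega$ be any Borel map such that
\begin{equation}\label{env}
\omega_\ep(t,x)=\tau_{(t,x)/\ep}\,\omega_*\quad\text{for }x\in[\ep,1-\ep]^d .
\end{equation}
The freedom near the boundary of the cube allows us to choose $\omega_\ep$ continuous on the torus.

\subsection{Pointwise bounds}

We separate the linear part of \eqref{main} from its nonlinear part. For $z=(a,p,m,w)\in\Rr\times\Rr^d\times\Rr\times\Rr^d$, we set
\[
e(z)=am+p\cdot w,\qquad
\langle z_1,z_2\rangle=a_1m_2+a_2m_1+p_1\cdot w_2+p_2\cdot w_1 .
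\]
Thus, $e(z_1-z_2)=e(z_1)+e(z_2)-\langle z_1,z_2\rangle$. Let $\Gg$ be the set of pairs $(\omega,z)$ that satisfy one of the following conditions:
\begin{itemize}
\item $m>0$, $a=g(\omega,m)-m^{-\alpha}H(\omega,p)$, and $w=m^{1-\alpha}D_pH(\omega,p)$;
\item $m=0$, $\alpha>0$, $p=w=0$, and $a\le g(\omega,0)$;
\item $m=0$, $\alpha=0$, $w=0$, and $a\le g(\omega,0)-H(\omega,p)$.
\end{itemize}
On $\Gg$, we define
\[
k=1+|g(\omega,m)-a|,\qquad N=(1+m)k+m^r .
\]

\begin{lemma}\label{lem:pt}
There exist $C>0$ and $\kappa\in(0,1)$ with the following properties.
\begin{enumerate}
\item[(i)] The set $\Gg$ is closed, and $N$ has compact sublevel sets. On $\Gg$, we have $|a|+|e|\le CN$ and
\[
a\le C(1+m^\theta)-k,\qquad e\geq\tfrac1C(mk+m^r)-C,\qquad |p|+|w|+m+m^\theta\le CN^\kappa .
\]
\item[(ii)] For all $(\omega_1,z_1),(\omega_2,z_2)\in\Gg$,
\begin{equation}\label{cross}
\langle z_1,z_2\rangle+\tfrac12(k_1m_2+k_2m_1)\le C(N_1+N_2).
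\end{equation}
If $\alpha\le(\gamma-1)\theta$, then also $m_2|p_1|\le\delta k_1m_2+C_\delta(N_1+N_2)$ for every $\delta>0$.
\item[(iii)] If $(\omega,z_1),(\omega,z_2)\in\Gg$, then $e(z_1-z_2)\geq0$. Equality holds only if $z_1=z_2$ or $m_1=m_2=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\ell=\alpha/\gamma\in[0,1)$. If $\alpha>0$, homogeneity gives $H\geq|p|^\gamma/C$, $|D_pH|\le C|p|^{\gamma-1}$, and $e=mg+(\gamma-1)m(k-1)$. If $\alpha=0$, convexity and growth give $|D_pH|\le C(1+|p|^{\gamma-1})$ and $p\cdot D_pH-H\geq|p|^\gamma/C-C$; moreover, $e=mg+m(p\cdot D_pH-H)$. In both cases, $g-a\geq-C$ and, with $m^0=1$,
\begin{equation}\label{pw}
|p|\le Ck^{1/\gamma}m^{\ell},\qquad |w|\le Ck^{1/\gamma'}m^{1-\ell}.
\end{equation}
The bounds on $a$ and $e$ follow. Next, we use $k\le N/(1+m)$ and $1+m\le CN^{1/r}$ in \eqref{pw} to get
\[
|p|\le CN^{\max(1,\alpha)/\gamma},\qquad|w|\le CN^{1/\gamma'+1/(\gamma r)} .
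\]
Both exponents are less than one. Finally, if $m\to0$ while $a$ stays bounded, then \eqref{pw} gives $w\to0$, and also $p\to0$ when $\alpha>0$. Hence, $\Gg$ is closed, and the sublevel sets of $N$ are compact.

(ii) By (i), $a_1m_2\le C(N_1+N_2)-k_1m_2$. By \eqref{pw},
\[
|p_1||w_2|\le Cm_1^\ell m_2^{1-\ell}k_1^{1/\gamma}k_2^{1/\gamma'}\le\tfrac14(k_1m_2+k_2m_1)+C(k_1m_1+k_2m_2).
\]
For $\ell=0$, the last step is Young's inequality in $(k_1,k_2)$. For $\ell>0$, we first bound $k_1^{1/\gamma}k_2^{1/\gamma'}$ by $k_1+k_2$. Then, we bound $m_1^\ell m_2^{1-\ell}$ by $\delta m_2+C_\delta m_1$ in the term with $k_1$, and by $\delta m_1+C_\delta m_2$ in the term with $k_2$. Exchanging the indices and adding, we obtain \eqref{cross}. The last claim follows from $|p_1|\le\delta k_1+C_\delta m_1^{\alpha/(\gamma-1)}$.

(iii) This is Lions' computation \cite{Lions}. We claim that
\begin{equation}\label{mon}
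e(z_1-z_2)\geq\big(g(\omega,m_1)-g(\omega,m_2)\big)(m_1-m_2).
\end{equation}
For $\alpha=0$, the claim follows from the convexity of $H$. Let $\alpha>0$. If one density vanishes, the claim follows from $e\geq mg$ and the definition of $\Gg$. Otherwise, write $H=n(p)^\gamma/\gamma$, where $n$ is convex and homogeneous of degree one. Then, $p_i\cdot D_pH(p_j)\le n(p_i)n(p_j)^{\gamma-1}$, with equality for $i=j$. Thus, it suffices to check that the map
\[
(m,n)\mapsto\Big(-\frac{n^\gamma}{\gamma m^\alpha},\ m^{1-\alpha}n^{\gamma-1}\Big)
\]
is monotone on $(0,\infty)^2$. The symmetric part of its Jacobian has a positive diagonal and determinant $n^{2\gamma-2}m^{-2\alpha}(\alpha/\gamma'-\alpha^2/4)\geq0$. This proves \eqref{mon}.

If $e(z_1-z_2)=0$, then \eqref{mon} gives $m_1=m_2$. If this common value is positive, the strict convexity of $H$ gives $p_1=p_2$, and so $z_1=z_2$.
\end{proof}

\begin{remark}\label{rmk:lsc}
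Let $K$ be a compact metric space, and let $\Pi_j$ be non-negative measures on $K\times\Gg$ with $\sup_j\int N\,d\Pi_j<\infty$. By Lemma~\ref{lem:pt}(i) and Prokhorov's theorem, a subsequence converges narrowly to some $\Pi$. Along it, $\int f\,d\Pi\le\liminf\int f\,d\Pi_j$ for every continuous $f\geq-CN^\kappa$, because $f^-$ is uniformly integrable. In particular, the integrals of $p$, $m$, and $w$ converge, while those of $N$, $e$, and $-a$ are lower semi-continuous. The same holds after multiplication by bounded, continuous, non-negative weights.
\end{remark}

\subsection{Weak solutions}

We say that $(u,a,m,w)$ is \emph{admissible with viscosity $\nu'\geq0$} if $u,Du,a,m,w\in L^1(Q)$, $m\geq0$, and the following two conditions hold for a finite signed measure $u_0$ and a probability measure $m_T$ on $\Tt^d$. For all non-negative $\phi\in C^1(\overline Q)$,
\begin{equation}\label{HJ}
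\int\phi(0)\,du_0+\iint_Q(u\phi_t+\nu'Du\cdot D\phi)\le\iint_Qa\phi+\int u_T\phi(T),
\end{equation}
and, for all $\phi\in C^\infty(\overline Q)$,
\begin{equation}\label{FP}
\int\phi(T)\,dm_T-\int\phi(0)m_0=\iint_Q\big(m(\phi_t+\nu'\Delta\phi)-w\cdot D\phi\big).
\end{equation}
We regard $u_0$ and $m_T$ as part of the admissible tuple and set
\[
B=\int m_0\,du_0-\int u_T\,dm_T .
\]
The right-hand side of \eqref{HJ} minus the left-hand side is a positive functional of $\phi$. Hence, it is given by a finite measure $\sigma\geq0$ on $\overline Q$, which we call the \emph{defect measure}.

\begin{definition}\label{def:weak}
A \emph{weak solution} of \eqref{main} is a tuple $(u,a,m,w)$, admissible with viscosity $\nu_\ep$, such that $z=(a,Du,m,w)$ satisfies $(\omega_\ep,z)\in\Gg$ a.e., $N(\omega_\ep,z)\in L^1(Q)$, and
\begin{equation}\label{energy}
\iint_Qe(z)\le B .
\end{equation}
\end{definition}

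\begin{remark}\label{rmk:exist}
Classical solutions with $m>0$ are weak solutions. So are the solutions of \cite{AP,CGPT}, for which $u_0$ is the trace of $u$ and \eqref{energy} is an equality. In particular, under our assumptions, a weak solution exists whenever $\alpha>0$, $\gamma\le2$, and $\nu_\ep>0$, by \cite[Section 3.2]{AP}; the coefficients there need only be measurable in $(t,x)$. For $\alpha=0$, continuous time-independent coefficients, and $u_T\in C^2$, a weak solution exists by \cite{CGPT} if $\nu_\ep=0$ or $\gamma\geq r/(r-1)$. Our results apply to all weak solutions, however they are obtained.
\end{remark}

\begin{proposition}\label{prop:apriori}
Let $(u^\ep,a^\ep,m^\ep,w^\ep)$ be weak solutions of \eqref{main}, with $\ep\to0$. Then, $\iint_QN(\omega_\ep,z^\ep)$ and the total variation of $u_0^\ep$ are bounded, and $(u^\ep)$ is relatively compact in $L^1(Q)$.
\end{proposition}

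\begin{proof}
We take $\phi=m_0$ in \eqref{HJ} and use \eqref{energy} to get
\[
\iint_Q\big(e(z^\ep)-a^\ep m_0\big)\le C+C\iint_Q|Du^\ep| .
\]
By Lemma~\ref{lem:pt}(i) and $\min m_0>0$, we have $e-am_0\geq N/C-C$ and $|p|\le CN^\kappa$. This gives the first bound. The same two inequalities, \eqref{HJ} and \eqref{energy}, now give $|\int m_0\,du_0^\ep|\le C$.

Next, let $\phi$ solve $\phi_t=\nu_\ep\Delta\phi$ with a smooth initial value $\psi$, $0\le\psi\le1$. Then, \eqref{HJ} gives $\int\psi\,du_0^\ep\le C$. Thus, the positive part of $u_0^\ep$ is bounded. Because $\int m_0\,du_0^\ep\geq-C$, so is its negative part.

The choice $\phi=1$ now shows that the defect measures are bounded. Hence,
\begin{equation}\label{bv}
\Big|\iint_Q(u^\ep\phi_t+\nu_\ep Du^\ep\cdot D\phi)\Big|\le C\|\phi\|_\infty\quad\text{for all }\phi\in C^1(\overline Q).
\end{equation}
Taking $\phi=\int_0^t\zeta(t')\,dt'$, we see that $\int u^\ep(t)\,dx$ is bounded in $L^\infty(0,T)$. By Poincar\'e's inequality, $u^\ep$ is bounded in $L^1(0,T;W^{1,1}(\Tt^d))$. Its mollification in $x$ at a fixed scale $\delta$ is within $C\delta$ of $u^\ep$ in $L^1(Q)$ and, by \eqref{bv}, is bounded in $BV(Q)$. Compactness follows.
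\end{proof}

\section{A variational problem for the correctors}\label{sec:cell}

In this section, we rewrite \eqref{cell} as a convex minimization problem and solve it.

We denote by $\partial_s$ and $\nabla=(\partial_1,\dots,\partial_d)$ the derivatives along the action. The operators $\div$ and $\Delta$ involve only $\nabla$. Let $\Ss$ be the space of functions on $\Omega$ that are continuous together with their derivatives of all orders. A \emph{test flow} is a pair $(\tilde m,\tilde w)\in\Ss\times\Ss^d$ such that
\[
\partial_s\tilde m-\nu\Delta\tilde m-\div\tilde w=0 .
\]
Let $\mathcal P$ be the set of probability measures $\pi$ on $\Gg$ whose marginal on $\Omega$ is $\Pp$ and for which $\int N\,d\pi<\infty$. For $\pi\in\mathcal P$, we write
\[
(E,P,M,W)=\int(e,p,m,w)\,d\pi .
\]

\begin{definition}
A \emph{state} is a pair $(\pi,\lambda)\in\mathcal P\times\Rr$ such that
\begin{equation}\label{S1}
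\int\big(m(\partial_s\varphi+\nu\Delta\varphi)-w\cdot\nabla\varphi\big)\,d\pi=0
\end{equation}
for all $\varphi\in\Ss$, and
\begin{equation}\label{S2}
\int(a\tilde m+p\cdot\tilde w)\,d\pi\geq\lambda\,\Ee\tilde m+P\cdot\Ee\tilde w
\end{equation}
for all test flows with $\tilde m\geq0$. Its \emph{parameters} are $Z=(\lambda,P,M,W)$. A state is a \emph{corrector} if $E=e(Z)$.
\end{definition}

Condition \eqref{S1} is the second equation in \eqref{cell}. Condition \eqref{S2} says that the first equation holds as an inequality, with $\Hh=-\lambda$. A smooth periodic solution of \eqref{cell} with $\mu>0$ defines a corrector. The states form a convex set and, for given $(P,M)$, we consider the problem
\begin{equation}\label{mmz}
\min\big\{E-\lambda M-P\cdot W:\ (\pi,\lambda)\text{ is a state with means }P\text{ and }M\big\}.
\end{equation}
The functional in \eqref{mmz} is linear in $(\pi,\lambda)$. We prove that it is non-negative and that, for $M>0$, its minimum is zero. Thus, the minimizers are the correctors.

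\subsection{A div-curl lemma}

Let $\Ww$ be the space of $f\in L^1(\Omega)$ for which $\xi\mapsto f\circ\tau_\xi$ is smooth with values in $L^1(\Omega)$. By Fubini's theorem and the Sobolev embedding, almost every realization $\xi\mapsto f(\tau_\xi\omega)$ of such an $f$ has a smooth representative. In the next two lemmas, the words curl-free and divergence-free refer to all $1+d$ variables.

\begin{lemma}\label{lem:dc}
Let $X,Y\in\Ww^{1+d}$, with $X$ curl-free and $Y$ divergence-free. If either $(X\cdot Y)^+$ or $(X\cdot Y)^-$ is integrable, then $X\cdot Y\in L^1(\Omega)$ and $\Ee[X\cdot Y]=\Ee X\cdot\Ee Y$.
\end{lemma}

\begin{proof}
Subtracting a constant from $X$ changes $X\cdot Y$ by an integrable function, so we assume that $\Ee X=0$. It suffices to prove that $\Ee[X\cdot Y]\le0$ if $(X\cdot Y)^-$ is integrable. Indeed, $X\cdot Y$ is then integrable, and we can replace $X$ by $-X$.

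Fix $L>0$, and let $f=\min(X\cdot Y,L)\in L^1(\Omega)$. Fix a typical $\omega$ and a sequence $\ep\to0$. We denote by $X_\ep$, $Y_\ep$, and $f_\ep$ the rescaled realizations in \eqref{erg}, restricted to the unit ball $U$. Write $X_\ep=Dv_\ep$ with $\int_Uv_\ep=0$. Because $X_\ep\rightharpoonup0$ in $L^1(U)$, Rellich's theorem gives $v_\ep\to0$ in $L^1(U)$.

Let $\phi\in C_c^\infty(U)$ be non-negative with $\int\phi=1$, and let $h(v)=\delta\arctan(v/\delta)$. Then,
\[
\int_U\phi\,h'(v_\ep)f_\ep\le\int_U\phi\,h'(v_\ep)X_\ep\cdot Y_\ep=-\int_Uh(v_\ep)D\phi\cdot Y_\ep\le C\delta,
\]
with $C$ independent of $\ep$ and $\delta$. The functions $h'(v_\ep)$ are bounded and tend to one in measure. The functions $f_\ep$ tend to $\Ee f$ weakly in $L^1(U)$ and are therefore equi-integrable. Hence, $\Ee f\le C\delta$. We let $\delta\to0$ and then $L\to\infty$.
\end{proof}

To apply this lemma, we mollify along the action. Let $\rho(\xi)=c\exp(-\sqrt{1+|\xi|^2})$, with $\int\rho=1$. For $f\in L^1(\Omega)$, we set
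\[
f^\eta(\omega)=\int\rho(\xi)f(\tau_{\eta\xi}\omega)\,d\xi .
\]
Then, $f^\eta\in\Ww$, and $f^\eta\to f$ in $L^1(\Omega)$ as $\eta\to0$. If $f$ is continuous, then $f^\eta\in\Ss$. Because $|D\rho|\le\rho$, we have
\begin{equation}\label{ker}
|\partial_if^\eta|\le\eta^{-1}|f|^\eta .
\end{equation}
Given $\pi\in\mathcal P$, let $(\pi_\omega)$ be its disintegration over $\Pp$. For $f\in L^1(\pi)$, we write $\bar f(\omega)=\int f\,d\pi_\omega$ and abbreviate $(\bar f)^\eta$ to $f^\eta$.

\begin{lemma}\label{lem:fields}
Let $(\pi,\lambda)$ be a state, and let $\eta>0$. There exists $b\in\Ww$, with $b\geq0$ and $\Ee b\le\Ee\bar a-\lambda$, such that
\[
X=\big(b-a^\eta-\nu\div p^\eta,\ p^\eta\big)
\]
is curl-free. Moreover, $Y=(-m^\eta,\ w^\eta+\nu\nabla m^\eta)$ is divergence-free.
\end{lemma}

\begin{proof}
The claim about $Y$ is \eqref{S1} with $\varphi=\psi^\eta$ and $\psi\in C(\Omega)$.

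On the space of test flows, consider the linear functional
\[
\mathcal L(\tilde m,\tilde w)=\int\big((a-\lambda)\tilde m+(p-P)\cdot\tilde w\big)\,d\pi .
\]
By \eqref{S2}, it is non-negative if $\tilde m\geq0$. In particular, it vanishes if $\tilde m=0$. Thus, it is a positive functional of $\tilde m$ alone, defined on a subspace of $C(\Omega)$ that contains the constants. By the Hahn--Banach and Riesz theorems, $\mathcal L(\tilde m,\tilde w)=\int\tilde m\,d\beta$ for a measure $\beta\geq0$ of mass $\mathcal L(1,0)=\Ee\bar a-\lambda$.

Define $\beta^\eta$ by $\int\psi\,d\beta^\eta=\int\psi^\eta d\beta$. The translates of $\rho$ are smooth in $L^1(\Rr^{1+d})$, so the translates of $\beta^\eta$ are smooth in total variation. Let $(\mathbf e_i)$ be the canonical basis of $\Rr^d$. For $\varphi=\psi^\eta$, the pairs
\[
(0,\ \mathbf e_i\partial_j\varphi-\mathbf e_j\partial_i\varphi)\quad\text{and}\quad(\partial_i\varphi,\ \mathbf e_i\partial_s\varphi-\nu\nabla\partial_i\varphi)
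\]
are test flows with zero mean. Evaluating $\mathcal L$ on them, we get
\[
\partial_jp_i^\eta=\partial_ip_j^\eta,\qquad
\partial_i\beta^\eta=\big(\partial_sp_i^\eta+\partial_ia^\eta+\nu\,\partial_i\div p^\eta\big)\Pp .
\]
Let $b$ be the density of the absolutely continuous part of $\beta^\eta$ with respect to $\Pp$. Taking this density is a positive linear contraction from measures to $L^1(\Omega)$, and it commutes with the action. Hence, $b\in\Ww$, $b\geq0$, $\Ee b\le\beta(\Omega)$, and $\partial_ib$ is the density of $\partial_i\beta^\eta$. Therefore, $X$ is curl-free.
\end{proof}

\subsection{Monotonicity}

The following inequality is the central estimate of the paper.

\begin{proposition}\label{prop:mon}
Any two states, $(\pi_1,\lambda_1)$ and $(\pi_2,\lambda_2)$, satisfy
\begin{equation}\label{key}
0\le\Ee\iint e(z_1-z_2)\,d\pi_{1,\omega}(z_1)\,d\pi_{2,\omega}(z_2)\le E_1+E_2-\langle Z_1,Z_2\rangle .
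\end{equation}
In particular, $E\geq e(Z)$ for every state.
\end{proposition}

\begin{proof}
In this proof, the indices $i,j\in\{1,2\}$ label the states. Fix $\eta>0$, and let $X_i$ and $Y_i$ be given by Lemma~\ref{lem:fields}. Because $b_i\geq0$,
\begin{equation}\label{XY}
X_i\cdot Y_j\le a_i^\eta m_j^\eta+p_i^\eta\cdot w_j^\eta+\nu\div(m_j^\eta p_i^\eta).
\end{equation}
Because $\Ee b_i\le\Ee\bar a_i-\lambda_i$ and $M_j\geq0$,
\begin{equation}\label{means}
\Ee X_i\cdot\Ee Y_j\geq\lambda_iM_j+P_i\cdot W_j .
\end{equation}

The inequalities in Lemma~\ref{lem:pt}(ii) hold for arbitrary $\omega_1$ and $\omega_2$. Thus, we can average them in each argument separately. This gives
\begin{equation}\label{crosseta}
\langle z_i^\eta,z_j^\eta\rangle+\tfrac12(k_i^\eta m_j^\eta+k_j^\eta m_i^\eta)\le C(N_i^\eta+N_j^\eta),
\end{equation}
with $C$ independent of $\eta$. We also have
\begin{equation}\label{visc}
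\nu|m_j^\eta p_i^\eta|+\nu|\div(m_j^\eta p_i^\eta)|\le\tfrac14k_i^\eta m_j^\eta+C'(N_i^\eta+N_j^\eta),
\end{equation}
where $C'$ may depend on $\eta$ and on the states. Indeed, \eqref{visc} is trivial if $\nu=0$. In a periodic medium, it holds because its left-hand side is bounded and $N\geq1$. In the remaining case, $\alpha\le(\gamma-1)\theta$, and it follows from \eqref{ker} and the last claim in Lemma~\ref{lem:pt}(ii).

Combining \eqref{XY}, \eqref{crosseta}, and \eqref{visc}, we get
\begin{equation}\label{oneside}
X_i\cdot Y_j+X_j\cdot Y_i+\tfrac14(k_i^\eta m_j^\eta+k_j^\eta m_i^\eta)\le C''(N_i^\eta+N_j^\eta)\in L^1(\Omega).
\end{equation}
Hence, Lemma~\ref{lem:dc} applies to each of the pairs $(X_1,Y_1)$, $(X_2,Y_2)$, and $(X_1+X_2,Y_1+Y_2)$. Subtracting the first two conclusions from the third, we find that $X_1\cdot Y_2+X_2\cdot Y_1$ is integrable and, by \eqref{means}, that
\[
\Ee[X_1\cdot Y_2+X_2\cdot Y_1]\geq\langle Z_1,Z_2\rangle .
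\]
Now, \eqref{oneside} shows that $k_i^\eta m_j^\eta$ is integrable. By \eqref{visc}, so are the field $\nu m_j^\eta p_i^\eta$ and its divergence. This divergence has zero mean, as we see by testing the realizations with a function in $C_c^\infty(\Rr^{1+d})$ and taking expectations. Thus, \eqref{XY} yields
\[
\Ee\langle z_1^\eta,z_2^\eta\rangle\geq\langle Z_1,Z_2\rangle .
\]

Finally, $z_i^\eta\to\bar z_i$ and $N_i^\eta\to\bar N_i$ in $L^1(\Omega)$ as $\eta\to0$. By \eqref{crosseta} and Fatou's lemma, $\Ee\langle\bar z_1,\bar z_2\rangle\geq\langle Z_1,Z_2\rangle$. The double integral in \eqref{key} equals $\bar e_1+\bar e_2-\langle\bar z_1,\bar z_2\rangle$, and it is non-negative by Lemma~\ref{lem:pt}(iii). This proves \eqref{key}. For the last claim, we take two equal states.
\end{proof}

\begin{corollary}\label{cor:strict}
For a corrector, $m$, $w$, and $e$ are functions of $\omega$, and $\pi_\omega$ is a Dirac mass wherever $m>0$. If $\alpha>0$, then $p$ is also a function of $\omega$.

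Any two correctors satisfy $e(Z_1-Z_2)\geq0$. If equality holds, these functions are the same for both. In that case, $M_1=M_2$, $W_1=W_2$, $E_1=E_2$, and, if $\alpha>0$, $P_1=P_2$.
\end{corollary}

\begin{proof}
For correctors, the right-hand side of \eqref{key} is $e(Z_1-Z_2)$. If it vanishes, Lemma~\ref{lem:pt}(iii) shows that, for almost every $\omega$ and $\pi_{1,\omega}\otimes\pi_{2,\omega}$-almost every pair, either $z_1=z_2$ or $m_1=m_2=0$. Where $m=0$, we have $w=0$ and $e=0$, and also $p=0$ if $\alpha>0$. This proves the second part. The first part is the case of two equal correctors.
\end{proof}

\subsection{Existence and uniqueness of correctors}

\begin{theorem}\label{thm:cell}
For each $P\in\Rr^d$ and $M>0$, there exists a corrector with means $P$ and $M$. The quantities
\[
\Hh(P,M)=-\lambda,\qquad\Ff(P,M)=W,\qquad\mu(\cdot\,;P,M)=\bar m
\]
are the same for all such correctors. Moreover, $\Hh$ and $\Ff$ are continuous on $\Rr^d\times(0,\infty)$.
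\end{theorem}

\begin{proof}
Let $\mathcal T$ be the convex set of fields
\[
\tilde z=\big(\tilde\lambda-\partial_s\varphi-\nu\Delta\varphi,\ P+\nabla\varphi,\ \tilde m,\ \tilde w\big),
\]
where $\tilde\lambda\in\Rr$, $\varphi\in\Ss$, and $(\tilde m,\tilde w)$ is a test flow with $\tilde m>0$ and $\Ee\tilde m=M$. Integration by parts gives $\Ee\,e(\tilde z)=\tilde\lambda M+P\cdot\Ee\tilde w$. Therefore,
\[
\Lambda(\pi,\tilde z):=\int e(z-\tilde z(\omega))\,d\pi=\int\big(e(z)-\langle z,\tilde z\rangle\big)\,d\pi+\tilde\lambda M+P\cdot\Ee\tilde w
\]
is affine in $\pi\in\mathcal P$ and in $\tilde z\in\mathcal T$.

Fix $\tilde z$. By Lemma~\ref{lem:pt}(i) and $\min\tilde m>0$, we have $e(z-\tilde z)\geq N/C-C$ on $\Gg$. By Remark~\ref{rmk:lsc}, the sublevel sets of $\Lambda(\cdot,\tilde z)$ are narrowly compact. Moreover, $\Lambda(\cdot,\tilde z)$ vanishes at the law of the point of $\Gg$ over $\omega$ with $(p,m)=(P+\nabla\varphi(\omega),\tilde m(\omega))$.

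Take $\tilde z_1,\dots,\tilde z_n\in\mathcal T$ and $\delta>0$. The set $\{(\Lambda(\pi,\tilde z_i))_i:\pi\in\mathcal P\}$ is convex. Suppose that it does not meet $(-\infty,\delta)^n$. Then, by separation, some convex combination $\tilde z$ of the $\tilde z_i$ satisfies $\Lambda(\cdot,\tilde z)\geq\delta$ on $\mathcal P$, which is impossible. Hence, the compact sets $\{\Lambda(\cdot,\tilde z)\le\delta\}$, with $\tilde z\in\mathcal T$ and $\delta>0$, have the finite intersection property. We conclude that there exists $\pi\in\mathcal P$ such that
\[
\Lambda(\pi,\tilde z)\le0\quad\text{for all }\tilde z\in\mathcal T .
\]

Varying $\tilde\lambda$, we get $\int m\,d\pi=M$. Adding constants to $\tilde w$, we get $\int p\,d\pi=P$. Varying $\varphi$, we get \eqref{S1}. What remains of the inequality is
\[
\int(a\tilde m+p\cdot\tilde w)\,d\pi\geq E-P\cdot W+P\cdot\Ee\tilde w .
\]
With $\lambda=(E-P\cdot W)/M$, this is \eqref{S2} for $\tilde m>0$ with mean $M$. The general case follows by scaling and by adding small constants to $\tilde m$. Thus, $(\pi,\lambda)$ is a corrector.

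Two correctors with the same $P$ and $M$ satisfy $e(Z_1-Z_2)=0$. By Corollary~\ref{cor:strict}, they have the same $\bar m$, $W$, and $E$. Because $M>0$, they also have the same $\lambda$.

It remains to prove continuity. The test flow $(1,0)$ gives $\lambda\le\int a\,d\pi$, so every corrector satisfies $\int(e-aM-P\cdot w)\,d\pi\le0$. By Lemma~\ref{lem:pt}(i), $\int N\,d\pi$ and $\lambda$ are bounded locally uniformly in $(P,M)\in\Rr^d\times(0,\infty)$. Let $(P_j,M_j)\to(P,M)$ in this set. By Remark~\ref{rmk:lsc}, the corresponding correctors have limit points, and each of them is a state with means $(P,M)$ and $E\le e(Z)$. By Proposition~\ref{prop:mon}, it is a corrector. Uniqueness now gives the convergence of $\lambda_j$ and $W_j$.
\end{proof}

\section{The effective system}\label{sec:eff}

Let $\overline\Gg$ be the set of parameters of correctors. If $M>0$, then $(\lambda,P,M,W)\in\overline\Gg$ means that $\lambda=-\Hh(P,M)$ and $W=\Ff(P,M)$. If $M=0$, it implies that $W=0$, and also that $P=0$ when $\alpha>0$. Accordingly, we set $\Ff(P,0)=0$ and $\mu(\cdot\,;P,0)=0$.

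\begin{definition}\label{def:eff}
A \emph{weak solution} of \eqref{eff} is a tuple $(u,\lambda,m,W)$, admissible with viscosity zero, such that $Z=(\lambda,Du,m,W)\in\overline\Gg$ a.e., $e(Z)\in L^1(Q)$, and $\iint_Qe(Z)\le B$.
\end{definition}

This is the analog of Definition~\ref{def:weak}. Classical solutions of \eqref{eff} with $m>0$ are weak solutions.

\subsection{A variational formulation}

Let $\Cc$ be the set of pairs $(E,Z)$ that come from states. This set is convex, and it is stable under a decrease of $\lambda$. The next proposition shows that the linear functional $\iint_QE-B$ is non-negative on the convex set of admissible tuples with values in $\Cc$. Its zeros are exactly the weak solutions of \eqref{eff}.

\begin{proposition}\label{prop:macro}
Let $(u,\lambda,m,W)$ be admissible with viscosity zero, and let $Z=(\lambda,Du,m,W)$. Suppose that $E\in L^1(Q)$ and $(E,Z)\in\Cc$ a.e. Then, $e(Z)\le E$ a.e.\ and
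\[
B\le\iint_Qe(Z).
\]
\end{proposition}

\begin{proof}
The first claim is contained in Proposition~\ref{prop:mon}. Because the defect measure is finite, $|\iint_Qu\phi_t|\le C\|\phi\|_\infty$ for all $\phi\in C^1(\overline Q)$. Taking $\phi=\int_0^t\zeta(t',x)\,dt'$, we get $u\in L^\infty(0,T;L^1(\Tt^d))$. By density, \eqref{HJ} then holds for non-negative $\phi\in W^{1,1}(0,T;C^1(\Tt^d))$.

We use the subscript $\delta$ for convolution in $x$ with an even, non-negative mollifier. By \eqref{FP}, the function $\phi=m_{\delta\delta}$ belongs to the preceding class. It satisfies $\phi_t=\div W_{\delta\delta}$, $\phi(0)=(m_0)_{\delta\delta}$, and $\phi(T)=(m_T)_{\delta\delta}$. Hence,
\[
\int(m_0)_{\delta\delta}\,du_0-\int(u_T)_{\delta\delta}\,dm_T\le\iint_Qe(Z_\delta).
\]
The left-hand side tends to $B$ as $\delta\to0$. By \eqref{key},
\[
\langle Z(t,x_1),Z(t,x_2)\rangle\le E(t,x_1)+E(t,x_2).
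\]
Averaging in $x_1$ and in $x_2$, we get $e(Z_\delta)\le E_\delta$. Because $Z_\delta\to Z$ and $E_\delta\to E$ in $L^1(Q)$, Fatou's lemma concludes the proof.
\end{proof}

\subsection{Uniqueness of solutions}

\begin{theorem}\label{thm:uniq}
Any two weak solutions of \eqref{eff} have the same density, $m$, and the same flux, $W$. Their value functions agree a.e.\ in $\{m>0\}$. If $\alpha>0$, they agree a.e.\ in $Q$.
\end{theorem}

\begin{proof}
Let $(u_i,\lambda_i,m_i,W_i)$, $i=1,2$, be weak solutions, and set $E_i=e(Z_i)$. By Proposition~\ref{prop:macro}, $B_i=\iint_QE_i$. Applied to the average of the two solutions, the same proposition gives
\[
\frac{B_1+B_2}2\le\iint_Qe\Big(\frac{Z_1+Z_2}2\Big)=\frac{B_1+B_2}2-\frac14\iint_Qe(Z_1-Z_2).
\]
By Corollary~\ref{cor:strict}, $e(Z_1-Z_2)=0$ a.e. Hence, $m_1=m_2=:m$, $W_1=W_2=:W$, and $E_1=E_2=:E$. If $\alpha>0$, we also have $Du_1=Du_2$.

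To compare the value functions, we use a smooth version of their maximum, in the spirit of \cite{Car,CGPT}. Let $h\in C^1(\Rr)$ vanish on $(-\infty,0]$ and satisfy $0<h'\le1$ on $(0,\infty)$. Set
\[
v=h(u_2-u_1),\qquad\chi=h'(u_2-u_1),\qquad\hat u=u_1+v .
\]
For $t>T$, we extend $u_i$ by $u_T$ and $\lambda_i$ by zero. Then, \eqref{HJ} gives $-\partial_tu_i\le\lambda_i$ in the sense of distributions on $(0,\infty)\times\Tt^d$. The map $(u_1,u_2)\mapsto u_1+h(u_2-u_1)$ is $C^1$, Lipschitz, and non-decreasing in each variable. Mollifying, using the chain rule, and passing to the limit, we obtain
\[
-\hat u_t\le\hat\lambda:=(1-\chi)\lambda_1+\chi\lambda_2 .
\]
Moreover, $\hat u=u_T$ for $t>T$. Thus, $(\hat u,\hat\lambda)$ satisfies \eqref{HJ} for all test functions that vanish at $t=0$.

We test the inequality for $u_1$ with $(1-t/T)\phi$, test the one for $\hat u$ with $(t/T)\phi$, and add the results. With $\vartheta=t\chi/T\in[0,1]$, set
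\[
\tilde u=u_1+\frac tT\,v,\qquad\tilde\lambda=(1-\vartheta)\lambda_1+\vartheta\lambda_2-\frac vT .
\]
We find that $(\tilde u,\tilde\lambda,m,W)$ is admissible, with the boundary measures of the first solution. Because $D\tilde u=(1-\vartheta)Du_1+\vartheta Du_2$ and $v\geq0$, we have $(E,\tilde\lambda,D\tilde u,m,W)\in\Cc$ a.e. Proposition~\ref{prop:macro} gives
\[
B_1\le\iint_Q\Big(E-\frac{vm}T\Big)=B_1-\frac1T\iint_Qvm .
\]
Hence, $u_2\le u_1$ a.e.\ in $\{m>0\}$, and equality follows by symmetry. If $\alpha>0$, then $u_1-u_2$ depends only on $t$. Because $\int m(t)\,dx=1$ for a.e.\ $t$, this difference vanishes.
\end{proof}

\subsection{Convergence}

\begin{theorem}\label{thm:main}
Suppose that Assumptions~\ref{A1}--\ref{A5} hold. Let $\omega_*$ be generic, let $\omega_\ep$ satisfy \eqref{env}, and let $(u^\ep,a^\ep,m^\ep,w^\ep)$ be weak solutions of \eqref{main}, with $\ep\to0$. Then, \eqref{eff} has a weak solution, unique in the sense of Theorem~\ref{thm:uniq} and hence independent of $\omega_*$, and
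\begin{enumerate}
\item[(i)] $m^\ep\rightharpoonup m$ weakly in $L^r(Q)$, and $w^\ep\rightharpoonup\Ff(Du,m)$ weakly in $L^1(Q)$;
\item[(ii)] $u^\ep\to u$ in $L^1(Q)$ if $\alpha>0$, and in $L^1(\{m>0\})$ if $\alpha=0$;
\item[(iii)] for every continuous $f$ on $\overline Q\times\Omega\times[0,\infty)$ with $|f|\le C(1+m^r)$,
\[
\iint_Qf(t,x,\omega_\ep,m^\ep)\to\iint_Q\Ee\,f\big(t,x,\cdot\,,\mu(\cdot\,;Du,m)\big).
\]
\end{enumerate}
\end{theorem}

\begin{remark}
By Remark~\ref{rmk:exist}, the solutions in this theorem exist whenever $\alpha>0$, $\gamma\le2$, and $\nu_\ep>0$. Choosing $\nu_\ep=\nu\ep+\ep^2$, we see that in this range \eqref{eff} has exactly one solution $(u,m)$ for every $\nu\geq0$ allowed by Assumption~\ref{A5}.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:uniq}, it suffices to prove that every sequence $\ep\to0$ has a subsequence along which (i)--(iii) hold for some weak solution of \eqref{eff}.

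\smallskip
\textbf{Step 1: compactness.} Let $\Pi_\ep$ be the image of the Lebesgue measure on $Q$ under $(t,x)\mapsto(t,x,\omega_\ep,z^\ep)$. By Proposition~\ref{prop:apriori} and Remark~\ref{rmk:lsc}, we may assume that $\Pi_\ep\to\Pi$ narrowly on $\overline Q\times\Gg$, that $u^\ep\to u$ in $L^1(Q)$, and that $u_0^\ep$ and $m_T^\ep$ converge weakly as measures. In particular, $B_\ep\to B$.

Because $\omega_*$ is generic, the marginal of $\Pi$ on $\overline Q\times\Omega$ is $dt\,dx\otimes\Pp$. Hence, $\Pi=dt\,dx\,\pi_{t,x}$, with $\pi_{t,x}\in\mathcal P$ for a.e.\ $(t,x)$. Let
\[
(E,A,m,W)(t,x)=\int(e,a,m,w)\,d\pi_{t,x}.
\]
The functions $Du^\ep$, $m^\ep$, and $w^\ep$ are bounded in $L^{1/\kappa}(Q)$, and $m^\ep$ is bounded in $L^r(Q)$. By Remark~\ref{rmk:lsc}, they converge weakly to $Du=\int p\,d\pi_{t,x}$, $m$, and $W$. The same remark lets us pass to the limit in \eqref{HJ}--\eqref{energy}. Thus, $(u,A,m,W)$ is admissible with viscosity zero, and
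\begin{equation}\label{limen}
\iint_QE\le\liminf_{\ep\to0}\iint_Qe(z^\ep)\le\limsup_{\ep\to0}\iint_Qe(z^\ep)\le B .
\end{equation}

Let $\lambda$ be $A$ minus the density of the absolutely continuous part of the defect measure of $(u,A,m,W)$. Then, $(u,\lambda,m,W)$ is still admissible. Moreover, $-u_t$ is a measure on $Q$, and $\lambda$ is the density of its absolutely continuous part.

\smallskip
\textbf{Step 2: $(\pi_{t,x},\lambda(t,x))$ is a state.} Let $\phi\in C_c^\infty((0,T)\times(0,1)^d)$ be non-negative. For small $\ep$, \eqref{env} holds on its support.

Given $\varphi\in\Ss$, we use $\ep\phi\,\varphi(\omega_\ep)$ in \eqref{FP}. In the limit, we get
\[
\iint_Q\phi\int\big(m(\partial_s\varphi+\nu\Delta\varphi)-w\cdot\nabla\varphi\big)\,d\pi_{t,x}=0 .
\]
Hence, \eqref{S1} holds for this $\varphi$ and a.e.\ $(t,x)$.

Next, let $(\tilde m,\tilde w)$ be a test flow with $\tilde m\geq0$, and set $\tilde\jmath=\tilde w+\nu\nabla\tilde m$. We use $\phi\,\tilde m(\omega_\ep)$ in \eqref{HJ}. Because $\partial_t[\tilde m(\omega_\ep)]=\div_x[\tilde\jmath(\omega_\ep)]$, an integration by parts in $x$ gives
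\begin{align*}
\iint_Qu^\ep\big(\phi_t\tilde m-D\phi\cdot\tilde\jmath\big)&\le\iint_Q\phi\,(a^\ep\tilde m+Du^\ep\cdot\tilde w)\\
&\quad+\iint_QDu^\ep\cdot\Big(\big(\nu-\tfrac{\nu_\ep}\ep\big)\phi\nabla\tilde m-\nu_\ep\tilde mD\phi\Big),
\end{align*}
where the functions on $\Omega$ are evaluated at $\omega_\ep$. The last integral tends to zero. On the left-hand side, $u^\ep$ converges strongly, and the oscillating factors converge weakly-$\star$ to their means. Using Remark~\ref{rmk:lsc} for the remaining term, we obtain
\[
-u_t\,\Ee\tilde m+Du\cdot\Ee\tilde w\le\int(a\tilde m+p\cdot\tilde w)\,d\pi_{t,x}
\]
as measures on $(0,T)\times(0,1)^d$. Taking absolutely continuous parts, we get \eqref{S2} for this test flow and a.e.\ $(t,x)$.

Conditions \eqref{S1} and \eqref{S2} are stable under uniform convergence of $(\partial_s\varphi+\nu\Delta\varphi,\nabla\varphi)$ and of $(\tilde m,\tilde w)$, respectively. Because $C(\Omega)$ is separable, one null set serves for all of them.

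\smallskip
\textbf{Step 3: conclusion.} Let $Z=(\lambda,Du,m,W)$. By Step 2, $(E,Z)\in\Cc$ a.e. Proposition~\ref{prop:macro} and \eqref{limen} give
\[
B\le\iint_Qe(Z)\le\iint_QE\le B .
\]
Therefore, $E=e(Z)$ a.e., and $(\pi_{t,x},\lambda(t,x))$ is a corrector for a.e.\ $(t,x)$. Hence, $(u,\lambda,m,W)$ is a weak solution of \eqref{eff}, and (i) and (ii) hold.

Moreover, \eqref{limen} now shows that $\int e\,d\Pi_\ep\to\int e\,d\Pi$. If $f$ is as in (iii), then $Ce\pm f$ is bounded from below for large $C$. By Remark~\ref{rmk:lsc}, $\int f\,d\Pi_\ep\to\int f\,d\Pi$. By Corollary~\ref{cor:strict} and Theorem~\ref{thm:cell}, this is (iii).
\end{proof}

\section{First-order cell problems in static media}\label{sec:static}

In this section, the medium is static, $\nu=0$, $\alpha>0$, and $\alpha\neq1$. Then, \eqref{cell} is the system of \cite{EFGNV}, posed on $\Omega$ instead of the torus. Following \eqref{J}, we set $G(\omega,m)=\int_0^mg(\omega,m')\,dm'$ and
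\[
f(\omega,p,m)=f_0(\omega,p,m)+G(\omega,m),\qquad f_0(\omega,p,m)=\frac{H(\omega,p)}{(\alpha-1)m^{\alpha-1}} .
\]
For $\alpha>1$, we let $f_0(\omega,0,0)=0$, and $f_0(\omega,p,0)=+\infty$ if $p\neq0$. By \cite[Lemma 4.1]{EFGNV}, the function $n^\gamma/m^{\alpha-1}$, extended in this way, is convex on $[0,\infty)^2$ for $1<\alpha\le\gamma$. It is non-decreasing in $n$, so $f$ is jointly convex in $(p,m)$. For $\alpha<1$, $f$ is concave in $p$ and convex in $m$.

Let $q=\gamma r/(\alpha+\theta)>1$. We denote by $\mathcal A(P,M)$ the set of pairs $(p,\mu)\in L^q(\Omega)^d\times L^r(\Omega)$ such that $\Ee p=P$, $\Ee\mu=M$, $\mu\geq0$, and $\Ee[p_i\partial_j\varphi-p_j\partial_i\varphi]=0$ for all $i,j$ and all $\varphi\in\Ss$.

\begin{theorem}\label{thm:pot}
Let $M>0$, and let $(p,\mu)$ be the gradient and the density of a corrector with means $(P,M)$. If $\alpha>1$, this pair minimizes $\Ee f(\cdot,p,\mu)$ over $\mathcal A(P,M)$. If $\alpha<1$, it is a saddle point, maximal in $p$ and minimal in $\mu$. In both cases, the value $\Jj(P,M)=\Ee f(\cdot,p,\mu)$ is $C^1$ on $\Rr^d\times(0,\infty)$, and
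\begin{equation}\label{grad}
\Hh=-\partial_M\Jj,\qquad\Ff=(\alpha-1)D_P\Jj .
\end{equation}
\end{theorem}

\begin{proof}
We omit $\omega$ from the notation. By Corollary~\ref{cor:strict}, $p$, $\mu$, and $w$ are functions on $\Omega$. Here, $(\tilde m,0)$ is a test flow for every $\tilde m\in\Ss$, so \eqref{S2} gives $\bar a\geq\lambda$. Hence, $k\le C(1+\mu^\theta)$ in $\{\mu>0\}$, and \eqref{pw} gives
\[
|p|^q+|w|^{q'}\le C(1+\mu^r).
\]
By Lemma~\ref{lem:fields}, $p$ is curl-free and $w$ is divergence-free. In particular, $(p,\mu)\in\mathcal A(P,M)$. By Lemma~\ref{lem:dc} and mollification, $\Ee[p'\cdot w]=\Ee p'\cdot W$ for every curl-free $p'\in L^q(\Omega)^d$. The identity $E=e(Z)$ then reduces to $\Ee[(\bar a-\lambda)\mu]=0$. Therefore,
\begin{equation}\label{EL}
\begin{cases}
\partial_mf(p,\mu)=\lambda\ \text{ and }\ (\alpha-1)D_pf(p,\mu)=w&\text{in }\{\mu>0\}\\
p=w=0\ \text{ and }\ \lambda\le g(0)&\text{in }\{\mu=0\}.
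\end{cases}
\end{equation}

Let $(p',\mu')\in\mathcal A(P',M')$. If $\alpha>1$, then \eqref{EL} shows that $(w/(\alpha-1),\lambda)$ is a subgradient of $f$ at $(p,\mu)$, also where $\mu=0$. Thus,
\[
\Ee f(p',\mu')\geq\Jj(P,M)+\frac{W\cdot(P'-P)}{\alpha-1}+\lambda(M'-M).
\]
If $\alpha<1$, the same argument in each variable gives
\[
\Ee f(p,\mu')\geq\Jj(P,M)+\lambda(M'-M),\qquad\Ee f(p',\mu)\le\Jj(P,M)+\frac{W\cdot(P'-P)}{\alpha-1}.
\]
The case $(P',M')=(P,M)$ proves the first two claims.

Now, let $(p',\mu')$ come from a corrector with parameters $(\lambda',P',M',W')$. We obtain
\[
\Jj(P',M')-\Jj(P,M)\geq\lambda(M'-M)+\frac{\widehat W\cdot(P'-P)}{\alpha-1}.
\]
Here, $\widehat W=W$ if $\alpha>1$. If $\alpha<1$, then $\widehat W=W'$, as we see by bounding $\Ee f(p,\mu')$ from both sides. Exchanging the two correctors gives the corresponding upper bound. Because $\lambda$ and $W$ are continuous in $(P,M)$, the function $\Jj$ is $C^1$ and \eqref{grad} holds.
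\end{proof}

As in \cite{LS}, we say that \eqref{eff} is \emph{of MFG type} if $\Hh$ is differentiable in $P$ and $\Ff=MD_P\Hh$ for all $P$ and all $M>0$. Without congestion, examples in which this fails are given in \cite{CDM,LS}. With congestion, every non-constant potential is such an example.

\begin{corollary}\label{cor:rigid}
Suppose, in addition, that $H$ does not depend on $\omega$ and that $g(\omega,m)=g_0(m)-V(\omega)$. Then, \eqref{eff} is of MFG type if and only if $V$ is almost surely constant.
\end{corollary}

\begin{proof}
If $V$ is constant, then $(p,\mu)=(P,M)$ gives a corrector, and \eqref{eff} is of MFG type.

For the converse, we first note that $\Jj(0,M)$ is the minimum of $\Ee\,G(\cdot,\mu')$ over all densities $\mu'$ with mean $M$. Fix $P\neq0$, and let $(p,\mu)$ be as in Theorem~\ref{thm:pot}. We claim that
\begin{equation}\label{jensen}
\Jj(P,M)\geq f_0(P,M)+\Ee\,G(\cdot,\mu)\geq f_0(P,M)+\Jj(0,M),
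\end{equation}
and that the first inequality is strict unless $\mu$ is constant. If $\alpha<1$, this follows from $\Jj(P,M)\geq\Ee f(\cdot,P,\mu)$ and the strict convexity of $f_0(P,\cdot)$. If $\alpha>1$, write $H=n^\gamma/\gamma$. By the inequalities of Jensen and H\"older,
\[
n(P)\le\Ee\,n(p)\le\big(\Ee[n(p)^\gamma\mu^{1-\alpha}\mathbf 1_{\{\mu>0\}}]\big)^{1/\gamma}\big(\Ee\,\mu^{\frac{\alpha-1}{\gamma-1}}\big)^{1/\gamma'},
\]
and the claim follows because $0<\frac{\alpha-1}{\gamma-1}<1$.

On the other hand, $\Jj(P,M)\le f_0(P,M)+\Ee\,G(\cdot,M)$. For $\alpha>1$, we see this by comparing with the constant pair. For $\alpha<1$, we compare with $(p,M)$ and use the concavity of $f_0$ in $p$. By Jensen's inequality, $\Ee\,G(\cdot,M)-\Jj(0,M)\le2M\|V\|_\infty$. Hence, $I(M)=\Jj(P,M)-\Jj(0,M)$ satisfies
\begin{equation}\label{sandwich}
0\le I(M)-f_0(P,M)\le2M\|V\|_\infty .
\end{equation}

Now, suppose that $\Ff=MD_P\Hh$. Integrating along the segment from $0$ to $P$ and using \eqref{grad}, we get
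\[
(\alpha-1)I(M)=M\big(\Hh(P,M)-\Hh(0,M)\big)=-MI'(M).
\]
Thus, $I(M)-f_0(P,M)=cM^{1-\alpha}$ for a constant $c$. Letting $M\to0$ in \eqref{sandwich} and using $\alpha>0$, we find that $c=0$. Therefore, both inequalities in \eqref{jensen} are equalities. The first one gives $\mu=M$. The second one then says that this positive constant minimizes $\Ee\,G(\cdot,\mu')$ among densities with mean $M$. The optimality condition is that $g_0(M)-V$ is almost surely constant.
\end{proof}

\section{Conclusions}

We showed that MFGs with congestion homogenize in media that are stationary and ergodic in space and time, for arbitrary horizons and without preparation of the data. Although these games have no potential, the cell problem and the effective system are convex minimization problems. For first-order cell problems in static media, the functional of \cite{EFGNV} generates the effective coefficients and shows that every non-constant potential destroys the MFG structure.

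Our proof gives no rate of convergence. It relies on the literature for the solvability of \eqref{main} at fixed $\ep$ and, outside the cases in Remark~\ref{rmk:exist}, Theorem~\ref{thm:main} is conditional on that solvability. The condition $\alpha\le(\gamma-1)\theta$, imposed when $\nu>0$ and the medium is not periodic, is used only in \eqref{visc}. We do not know whether it can be removed.

\end{document}
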